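\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Rep}{\operatorname{Rep}}

\title[Semistable sheaves and Kronecker modules]
{Semistable sheaves and Kronecker modules\\ in any two large degrees}
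\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez-C\'onsul and King proved that, for $m\gg n\gg0$, a pure $n$-regular sheaf with Hilbert polynomial $P$ is semistable exactly when its sections in degrees $n$ and $m$ form a semistable Kronecker module. We remove the purity hypothesis, answering a question of theirs, and prove the result for all $m>n\geq n_0$, where $n_0$ depends only on $P$. We also show that a single multiplicity decides whether a semistable Kronecker module comes from a semistable sheaf. The results hold on every projective scheme, in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$, of any characteristic, and a projective $\kk$-scheme $X$ with a very ample line bundle $\cO(1)$. The semistable sheaves on $X$ with Hilbert polynomial
\[
 P(t)=rt^d/d!+\cdots
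\]
have a projective moduli space, constructed in this generality by Simpson~\cite{Si} and Langer~\cite{La1,La2}. \'Alvarez-C\'onsul and King~\cite{AK} obtained it from the functor $\Phi=\Phi_{n,m}$ which sends a sheaf $E$ to the Kronecker module
\[
 H^0(E(n))\otimes H^0(\cO(m-n))\to H^0(E(m)).
\]
Their main theorem \cite[Theorem~5.10]{AK} says that, for $m\gg n\gg0$, a sheaf $E$ with Hilbert polynomial $P$ is semistable if and only if it is pure and $n$-regular and $\Phi(E)$ is semistable. It also says that $\Phi$ respects stability and S-filtrations.

This statement has two limitations. Firstly, purity is assumed rather than detected. Whether this is necessary is left open in \cite[Remarks~5.2 and~5.12]{AK}. The difficulty is that the family of $n$-regular sheaves grows with $n$, and that the torsion of such a sheaf may have no sections in degree $n$. Secondly, $m$ is chosen after $n$, so large that every subspace of $H^0(E(n))$ generates an $m$-regular subsheaf.

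The later comparison theorems of Behrend, Ciocan-Fontanine, Hwang and Rose~\cite{BCHR}, Hoskins~\cite{Ho} and Greb, Ross and Toma~\cite{GRT} also take $m\gg n$. They either assume purity or let $n$ depend on a bounded family fixed in advance. On $\PP^2$ and $\PP^1\times\PP^1$, exceptional collections give more economical quiver descriptions (see~\cite{Ma}). For smooth complex varieties, Xu~\cite{Xu} has recently proved an analogous comparison with Bridgeland stability in the large volume limit.

In this paper we remove both limitations. We find an integer $n_0$, depending on $P$ but not on $X$ or $\kk$, such that the following holds for \emph{all} $m>n\geq n_0$ (Theorem~\ref{thm:main}).
\begin{quote}
\emph{A sheaf $E$ with Hilbert polynomial $P$ is semistable if and only if it is $n$-regular and $\Phi_{n,m}(E)$ is semistable.}
\end{quote}
The assertions about stability and S-filtrations hold in the same range. In particular one may take $m=n+1$, so that a single Kronecker quiver, with $h^0(\cO(1))$ arrows, serves for all Hilbert polynomials. Purity can likewise be deleted from the Le Potier--Simpson criterion (Corollary~\ref{cor:LS}).

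The `if' part comes from a stronger statement (Theorem~\ref{thm:mult}) about the left adjoint $\Phi^\vee$ of $\Phi$.
\begin{quote}
\emph{If $M$ is any semistable Kronecker module of dimension vector $(P(n),P(m))$, then $\Phi^\vee(M)$ has dimension at most $d$, and its multiplicity in dimension $d$ is at most $r$. If the multiplicity is $r$, then $M\cong\Phi(E)$ for a semistable sheaf $E$ with Hilbert polynomial $P$.}
\end{quote}
In \cite[Proposition~5.13]{AK} the last conclusion is reached for $m\gg n$, assuming that $\Phi^\vee(M)$ is pure with Hilbert polynomial $P$. Here purity and all the lower coefficients follow from the leading coefficient. This identifies the image of the moduli space of sheaves by a closed condition (Corollary~\ref{cor:moduli}).

The essential case is $m=n+1$, where the regularity of the sheaf generated by a submodule is not known in advance. In its place we use an inequality for the restriction of a Kronecker module to a hyperplane (Proposition~\ref{prop:restrict}). This bounds the rank of the generated sheaf and, when the bound is nearly attained, its splitting type on a line. The theorems of Macaulay and Gotzmann~\cite{Go} then turn these estimates into exact statements. We do not compute $n_0$, and we do not decide whether it can be taken to be the Le Potier--Simpson constant, which is a subsidiary question in \cite[Remark~5.2]{AK}.

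\section{Background on Kronecker modules and Hilbert functions}

In this section, we fix notation for sheaves (\S\ref{sub:sheaves}) and Kronecker modules (\S\ref{sub:modules}), and prepare what we need about Hilbert functions (\S\ref{sub:hilbert}).

We fix a numerical polynomial $P$ as above, with $r>0$, and write
\[
 p=P/r,\qquad B_e(t)=\tbinom{t+e}{e}.
\]
The constants implicit in `$O(\cdot)$' and `$n\gg0$' depend only on $P$ and on the numerical data fixed in the statement concerned. They never depend on the field, the ambient scheme, or a particular sheaf or module.

\subsection{Sheaves}\label{sub:sheaves}

All sheaves are coherent. We embed $X$ in $\PP^N$ by $\cO(1)$ and put $S=\kk[x_0,\dots,x_N]$. Write $P(F)$ for the Hilbert polynomial of $F$. Let $r(F)$ be the multiplicity of $F$ if $\dim F=d$, and put $r(F)=0$ if $\dim F<d$ and $r(F)=\infty$ if $\dim F>d$. From now on, \emph{pure} means zero or pure of dimension $d$. A non-zero pure sheaf $F$ is \emph{semistable} if $P(F')/r(F')\leq P(F)/r(F)$ for all non-zero $F'\subset F$, where polynomials are compared at large values. It is \emph{stable} if equality forces $F'=F$.

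Given a pure sheaf $F$, choose coordinates so that $x_0,\dots,x_d$ have no common zero on its support, and put $R=\kk[x_0,\dots,x_d]$. The projection $\pi$ of the support to $\PP^d$ is finite. The sheaf $\pi_*F$ is torsion-free of rank $r(F)$, and its twists have the same cohomology as those of $F$. Each $y\in S_1$ gives a map $\pi_*F\to\pi_*F(1)$. A subsheaf $G\subset\pi_*F$ comes from a subsheaf of $F$ exactly when $yG\subset G(1)$ for all $y$.

\subsection{Kronecker modules}\label{sub:modules}

Given a vector space $H$, a \emph{module} $M=(V,W)$ is a linear map $V\otimes H\to W$, all spaces being finite dimensional. The \emph{growth} of $M\neq0$ is
\[
 \kappa(M)=\dim W/\dim V\in[0,\infty],
\]
the reciprocal of the slope used in \cite{AK}. Thus $M$ is \emph{semistable} if no submodule has smaller growth, and \emph{stable} if all proper non-zero submodules have larger growth. Every module has a Harder--Narasimhan (HN) filtration, whose factors are semistable and increase strictly in growth from the first submodule to the last quotient.

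\begin{definition}
Let $K>0$ be real. A module is \emph{$K$-bounded} if each of its quotients $(V'',W'')$ satisfies $\dim W''\leq K\dim V''$.
\end{definition}

Equivalently, all its HN factors have growth at most $K$. The class of $K$-bounded modules is closed under quotients and extensions, and its members satisfy $W=HV$.

For $H=H^0(\cO(m-n))$, the functor $\Phi$ has a left adjoint $\Phi^\vee$, where $\Phi^\vee(M)$ is the cokernel of a natural map
\[
 V\otimes H\otimes\cO(-m)\to (V\otimes\cO(-n))\oplus(W\otimes\cO(-m));
\]
see \cite[\S3.2]{AK}. We say that $M$ \emph{generates} $F$, in degrees $n,m$, if we are given a map $M\to\Phi(F)$ whose adjoint $\Phi^\vee(M)\to F$ is surjective. By a module \emph{on} a projective space we mean one for which $H$ is the space of linear forms, so that $m=n+1$.

\begin{lemma}\label{lem:counit}
If $m>n$ and $E$ is an $n$-regular sheaf on $X$, then the counit $\Phi^\vee\Phi(E)\to E$ is an isomorphism.
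\end{lemma}

\begin{proof}
This is \cite[Theorem~3.4]{AK} when $\cO(m-n)$ is $0$-regular, so it holds on $\PP^N$. The counit on $\PP^N$ is the composite of a surjection and the counit on $X$, which is therefore an isomorphism too.
\end{proof}

The first assertion of the next lemma is a linear version of Petridis' argument for Pl\"unnecke's inequality \cite{Pe,Le}.

\begin{lemma}\label{lem:growth}
Let $F\neq0$ be generated by a $K$-bounded submodule $M=(V,W)$ of $\Phi_{n,n+1}(F)$ on $\PP^N$. Then $\dim S_{j+1}V\leq K\dim S_jV$ for all $j\geq0$. Moreover, for all $j\geq1$:
\begin{enumerate}
\item[(a)] if $\dim F\geq e\geq0$, then $K^j\dim V\geq j^e/e!$;
\item[(b)] if $F$ is pure, then $K^{2j}\dim V\geq\min(r(F),j)\,j^d/d!$.
\end{enumerate}
In particular $K\geq1$, and $K>1$ if $\dim F>0$.
\end{lemma}

\begin{proof}
The module $(S_jV,S_{j+1}V)$ is a quotient of $S_j\otimes M$, so it is $K$-bounded. For (a), some $v\in V$ has support of dimension at least $e$, and then $\dim S_jv\geq B_e(j)$.

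For (b), consider the subspaces of the generic fibre of $\pi_*F$ spanned by $x_0^{-n-j}S_jV$. They increase with $j$. If two consecutive ones agree, then they are stable under all $x_i/x_0$, and so are the whole fibre. Hence $S_jV$ contains $\min(r(F),j)$ elements independent over $R$. Multiply these by $R_j$.
\end{proof}

\subsection{Hilbert functions}\label{sub:hilbert}

For $n\geq1$, each integer $q\geq0$ has a unique expansion $q=\sum_{i=s}^n\binom{k_i}{i}$ with $k_n>\dots>k_s\geq s\geq1$. Put $q^{\langle n\rangle}=\sum_{i=s}^n\binom{k_i+1}{i+1}$, a strictly increasing function of $q$. We use the following results about polynomial rings.
\begin{enumerate}
\item[(H:1)] (Macaulay; see \cite[\S4.2]{BH}.) Every homogeneous ideal has the Hilbert function of a lexicographic ideal. A lexicographic segment of codimension $q$ in degree $n$ generates an ideal of codimension $q^{\langle n\rangle}$ in degree $n+1$.
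\item[(H:2)] (Gasharov \cite[Theorem~4.2]{Ga}.) Let $q(k)$ be the Hilbert function of a graded module finitely generated in degrees at most $g$, and let $n>g$. Then $q(n+1)\leq q(n)^{\langle n-g\rangle}$. If equality holds and the relations are generated in degrees at most $n$, then $q(k+1)=q(k)^{\langle k-g\rangle}$ for all $k\geq n$.
\item[(H:3)] (Mumford; see \cite[Theorem~5.3]{Ni}.) The regularity of a subsheaf of $\cO_{\PP^d}^{\oplus\rho}$ is bounded in terms of $d$, $\rho$ and its Hilbert polynomial.
\end{enumerate}

\begin{lemma}\label{lem:small}
Let $d\geq1$ and fix $C$. If $n\gg0$ and $0\leq q\leq Cn^{d-1}$, then
$q^{\langle n\rangle}\leq\bigl(1+\frac{d-1}{n}+O(n^{-2})\bigr)q$.
\end{lemma}

\begin{proof}
Write $q=\sum_{i=0}^{s-1}B_{d-1}(n-i)+q'$, where $0\leq q'<B_{d-1}(\nu)$, $\nu=n-s$ and $s=O(1)$. Then
\[
 q^{\langle n\rangle}=\sum_{i=0}^{s-1}B_{d-1}(n-i+1)+q'^{\langle\nu\rangle}.
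\]
By (H:1), $q'$ and $q'^{\langle\nu\rangle}$ count the monomials of degrees $\nu$ and $\nu+1$ outside a monomial ideal in $d$ variables. Count the pairs $(f,x_i)$, where $f$ is a monomial of degree $\nu$ and $x_if$ is outside the ideal, each with weight $\deg_{x_i}(x_if)$. This gives $(\nu+1)q'^{\langle\nu\rangle}\leq(\nu+d)q'$. So every summand of $q$ grows by a factor of at most $1+(d-1)/(\nu+1)$.
\end{proof}

\begin{lemma}\label{lem:persist}
Let $d\geq1$. Fix $C$ and a polynomial $Q\in\mathbb Q[t]$ of degree less than $d$, and let $n\gg0$. Let $q$ be the Hilbert function of an $R$-module finitely generated in degree $0$, with relations in degrees at most $n$. Put $z_k=q(k)-Q(k)$. If
\[
 z_n\leq Cn^{d-1},\qquad z_{n+1}\geq0,\qquad
 z_{n+1}\geq\Bigl(1+\frac{d-1/2}{n}\Bigr)z_n,
\]
then $z_k=0$ for all $k\geq n$.
\end{lemma}

\begin{proof}
For some integer $c>0$ we have $cQ=Q_2-Q_1$, where the $Q_i$ are combinations of $B_0,\dots,B_{d-1}$ with positive integer coefficients. Take $c$ copies of the module and add coordinate rings of linear subspaces with total Hilbert function $Q_1$. Replacing $Q$ by $Q_2$, this multiplies each $z_k$ by $c$. So we may assume that $Q$ is the Hilbert polynomial of a fixed disjoint union of coordinate subspaces, in a projective space of dimension at least $d$.

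Let $\Lambda$ be the corresponding lexicographic ideal, generated in degrees at most $g$, say. By (H:1), $Q(k+1)=Q(k)^{\langle k\rangle}$ for $k\geq n$. By (H:2),
\[
 Q(n)^{\langle n\rangle}=Q(n+1)\leq q(n+1)\leq q(n)^{\langle n\rangle},
\]
so $z_n\geq0$. As $q(n)=O(n^{d-1})$, there is a lexicographic segment of codimension $q(n)$ in degree $n$. It generates an ideal $\Lambda'\subset\Lambda$. Applying (H:2) to $\Lambda/\Lambda'$, and then Lemma~\ref{lem:small}, we get
\[
 z_{n+1}\leq q(n)^{\langle n\rangle}-Q(n+1)\leq z_n^{\langle n-g\rangle}
 \leq\Bigl(1+\frac{d-1}{n}+O(n^{-2})\Bigr)z_n .
\]
With the hypotheses, this forces $z_n=z_{n+1}=0$. The second part of (H:2) finishes the proof.
\end{proof}

\section{Restriction to hyperplanes}

In this section, we prove the inequality on which the paper rests (\S\ref{sub:ineq}) and iterate it until we reach a line (\S\ref{sub:covers}). All modules are on projective spaces and generate sheaves in degrees $0,1$.

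\subsection{The restriction inequality}\label{sub:ineq}

Let $M=(V,W)$ be a $K$-bounded module on $\PP^e$, where $e\geq2$. Let $W_2$ be the quotient of $H\otimes W$ by the elements $x\otimes yv-y\otimes xv$, for $x,y\in H$ and $v\in V$. Then $(W,W_2)$ is a quotient module of $H\otimes M$. For a linear form $\ell\neq0$, put
\[
 M_\ell=(W/\ell V,\;W_2/\ell W).
\]
This is a $K$-bounded module on the hyperplane $\Pi$ defined by $\ell$. If $M$ generates $G$, then $M_\ell$ generates $G|_\Pi(1)$.

We let $\ell$ move along a rational normal curve. The use of the relative HN filtration over a one-parameter family of hyperplanes follows Langer~\cite{La1}. Positivity statements like \eqref{eq:positive} below also drive Liu's inductive construction of stability conditions~\cite{Liu}.

\begin{proposition}\label{prop:restrict}
Let $\ell=\sum_{i=0}^eu^ix_i$. For all but finitely many $u\in\kk$, the HN factors $(V_{(j)},W_{(j)})$ of $M_\ell$ have growths $\kappa_j<K$, and
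\begin{equation}\label{eq:restrict}
 \sum_j\frac{\dim W_{(j)}}{K-\kappa_j}\leq e\dim V .
\end{equation}
\end{proposition}

\begin{proof}
Regard $\ell$ as a map $\cO(-e)\to H\otimes\cO$ on $\PP^1$. Its cokernel is $\cO(1)^{\oplus e}$. Let $\cI$ and $\cN=(\cA,\cB)$ be the image and cokernel of
\[
 \ell\colon M\otimes\cO(-e)\to(W,W_2)\otimes\cO .
\]
These are sheaves of modules, and the fibres of $\cN$ are the $M_\ell$. Multiplication in $\cN$ factors through a map $\cA\otimes\cO(1)^{\oplus e}\to\cB$. The module $H^0(\cN(-1))\cong H^1(\cI(-1))$ is a quotient of $M\otimes H^1(\cO(-e-1))\cong M^{\oplus e}$. Hence it is $K$-bounded, and $h^0(\cA(-1))\leq e\dim V$.

Extend the HN filtration of the generic fibre of $\cN$ to a filtration
\[
 \cN=\cK_0\supset\cK_1\supset\dots\supset\cK_s,
\]
where $\cK_s$ is torsion and each $\cK_{j-1}/\cK_j=(\cA_j,\cB_j)$ is a pair of vector bundles. Semistability is open and is preserved by field extensions, so this induces the HN filtration on almost all fibres (compare \cite[\S2.3]{HL}). In this numbering, $K\geq\kappa_1>\dots>\kappa_s$. Put $\delta_j=\deg\cA_j$ and $b_j=\rk\cB_j$.

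For a vector bundle on $\PP^1$, let the superscript $\geq k$ denote the sum of its line bundle summands of degree at least $k$. Multiplication takes $\cA_j^{\geq k}$ into $\cB_j^{\geq k+1}$. Semistability of the generic fibre therefore gives
\[
 \rk\cB_j^{\geq k+1}\geq\kappa_j\rk\cA_j^{\geq k},
\]
with equality for $|k|$ large. Summing the differences over $k$, we obtain
\begin{equation}\label{eq:positive}
 \deg\cB_j\geq\kappa_j\delta_j+b_j .
\end{equation}

As $\cN$ is globally generated, there are exact sequences of modules
\[
 H^0(\cN(-1))\to H^0((\cN/\cK_i)(-1))\to H^1(\cK_i(-1))\to0 .
\]
Twisting by a large general divisor on $\PP^1$ shows that the last term is a quotient of a direct sum of general fibres of $\cK_i$. These fibres are $K$-bounded, so the middle term is $K$-bounded too. Its dimension vector is $(\sum_{j\leq i}\delta_j,\sum_{j\leq i}\deg\cB_j)$. With \eqref{eq:positive}, this gives
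\[
 \sum_{j\leq i}\bigl((K-\kappa_j)\delta_j-b_j\bigr)\geq0\qquad(1\leq i\leq s).
\]
The case $i=1$ excludes $\kappa_1=K$, since then $b_1>0$. So the weights $1/(K-\kappa_j)$ are positive and decreasing in $j$, and summation by parts yields
\[
 \sum_j\frac{b_j}{K-\kappa_j}\leq\sum_j\delta_j\leq h^0(\cA(-1))\leq e\dim V.\qedhere
\]
\end{proof}

\subsection{Rank and splitting type}\label{sub:covers}

Fix $c\geq1$, let $n\geq c$ and put $\gamma=1+c^2/n^2$. We will use the inequality $2\sinh(z/2)\leq\gamma z$ for $0\leq z\leq c/n$.

\begin{definition}
A \emph{cover} of a sheaf $G$ on $\PP^e$, where $e\geq1$, is a finite filtration of $G$ whose factors (possibly zero) are generated by non-zero semistable modules $Z_i=(V_i,W_i)$ with $\lambda_i=\log\kappa(Z_i)\in[0,c/n]$. We write $|Z_i|=\sqrt{\dim V_i\dim W_i}$ and
\[
 \mu_i=\frac{e!\,|Z_i|}{n^e},\qquad \xi_i=\frac{n\lambda_i}{e},\qquad
 U=\sum_i\mu_i\xi_i^e,\qquad \Delta=\sum_i\mu_i(\xi_i-1)^2 .
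\]
\end{definition}

If $G$ is generated by an $\exp(c/n)$-bounded module, then the HN factors of growth at least $1$ give a cover. Indeed, by Lemma~\ref{lem:growth}, the other factors can only generate the zero sheaf. The normalisation makes $\mu$ and $\xi$ close to $1$ for the module of sections of $\cO(n)$.

\begin{proposition}\label{prop:cover}
Let $G$ be a sheaf on $\PP^e$ of rank at least $\rho$, with a cover.
\begin{enumerate}
\item[(a)] We have $\rho\leq\gamma^eU$.
\item[(b)] Fix $e,c,\rho$ and $C$. If $n\gg0$, $U\leq\rho+C/n^2$ and $\Delta\leq C/n^2$, then the restriction of $G$ to some line is a direct sum of $\rho$ line bundles of degrees $n+O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $e=1$. If $\lambda_i=0$, then $Z_i$ generates a torsion sheaf, by Lemma~\ref{lem:growth}. Otherwise, by Kronecker's classification, $Z_i$ is the module of sections of $\cO(s_i)^{\oplus k_i}$ for some $s_i\geq0$, and it generates a quotient of this bundle. Here
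\[
 k_i=\dim W_i-\dim V_i=2|Z_i|\sinh(\lambda_i/2)\leq\gamma\mu_i\xi_i .
\]
So $\rho\leq\sum k_i\leq\gamma U$, proving (a).

In (b), a module with $\lambda_i=0$ would contribute at least $1/n$ to $\Delta$, so there are none. The others have $\mu_i\geq1/(2c)$, whence $\xi_i=1+O(1/n)$ and $s_i=n+O(1)$. Since $\gamma U<\rho+1$, we have $\sum k_i=\rho$, and each factor of $G$ is the whole of $\cO(s_i)^{\oplus k_i}$. Thus $G$ is an iterated extension of $\rho$ line bundles of degrees $n+O(1)$, proving (b).

Now let $e\geq2$. Choose $\ell$ so that Proposition~\ref{prop:restrict} applies to each $Z_i$, with $K=\kappa(Z_i)$. Restriction is right exact, so the HN factors $Z_{ij}$ of the $(Z_i)_\ell$ of growth at least $1$ give a cover of $G|_\Pi(1)$. This sheaf again has rank at least $\rho$. Denote the invariants of the new cover by $\lambda_{ij},\mu_{ij},\xi_{ij},U',\Delta'$. Inequality \eqref{eq:restrict} gives
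\[
 \sum_j\frac{|Z_{ij}|}{2\sinh((\lambda_i-\lambda_{ij})/2)}\leq e|Z_i| .
\]
Put $t_{ij}=n(\lambda_i-\lambda_{ij})=e\xi_i-(e-1)\xi_{ij}$, which lies in $(0,c]$. Then
\begin{equation}\label{eq:mass}
 \sum_j\mu_{ij}/t_{ij}\leq\gamma\mu_i,\qquad\text{and so}\qquad\sum_j\mu_{ij}\leq2c\mu_i .
\end{equation}
For $x,y\geq0$ we have
\begin{align*}
 x^e-y^{e-1}\bigl(ex-(e-1)y\bigr)&=(x-y)^2\sum_{k=0}^{e-2}(k+1)x^{e-2-k}y^k\\
 &\geq x^{e-2}(x-y)^2 .
\end{align*}
Multiplying the first inequality of \eqref{eq:mass} by $\xi_i^e$ and summing over $i$, we therefore get
\begin{equation}\label{eq:drop}
 U'+\frac1c\sum_{i,j}\mu_{ij}\,\xi_i^{e-2}(\xi_i-\xi_{ij})^2\leq\gamma U .
\end{equation}
This proves (a), by induction on $e$.

Under the hypotheses of (b), part (a) and \eqref{eq:drop} show that $U'=\rho+O(n^{-2})$ and that the double sum in \eqref{eq:drop} is $O(n^{-2})$. Now
\[
 (\xi_{ij}-1)^2\leq
 \begin{cases}
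 2(\xi_i-\xi_{ij})^2+2(\xi_i-1)^2&\text{if }\xi_i\geq1/2,\\
 4c^2(\xi_i-1)^2&\text{if }\xi_i<1/2.
 \end{cases}
\]
Together with the second inequality of \eqref{eq:mass}, this gives $\Delta'=O(n^{-2})$. So (b) also follows by induction.
\end{proof}

\section{Modules in consecutive degrees}

In this section, $\Phi=\Phi_{n,n+1}$ and
\[
 K=K_n=p(n+1)/p(n)=1+d/n+O(n^{-2}).
\]
We find the least possible size of a $K$-bounded module which generates a pure sheaf of given multiplicity, and determine the case of equality. In \S\ref{sub:split} we work on $\PP^d$ and assume a bound on the splitting type. In \S\ref{sub:pure} we reduce the general case to that one.

\subsection{Sheaves of bounded splitting type}\label{sub:split}

\begin{proposition}\label{prop:split}
Let $d\geq1$ and fix $\rho$, $a$ and $C$. There is an $n_1$ such that the following holds for $n\geq n_1$. Let $G$ be a torsion-free sheaf of rank $\rho$ on $\PP^d$, whose restriction to some line $L$ is a direct sum of $\rho$ line bundles of degrees at most $a$. Let $M=(V,W)\subset\Phi(G)$ be a submodule with
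\[
 \rho p(n+1)-Cn^{d-1}\leq\dim W\leq\min\bigl(\rho p(n+1),\,K\dim V\bigr).
\]
Then $M=\Phi(G')$ for an $n_1$-regular subsheaf $G'\subset G$ with Hilbert polynomial $\rho p$.
\end{proposition}

\begin{proof}
Twisting $G$, and shifting $n$ and $p$ accordingly, we may assume that $a=0$. Then $G|_L$ embeds in $\cO_L^{\oplus\rho}$. Take $L$ to be $x_2=\dots=x_d=0$, and note that $G$ is locally free near $L$. Filter each $H^0(G(k))$ by order of vanishing along $L$. These filtrations are finite, because $G$ is torsion-free. Taking leading terms gives inclusions of graded $R$-modules
\[
 \gr\bigoplus_kH^0(G(k))\subset\Bigl(\bigoplus_kH^0(G|_L(k))\Bigr)\otimes\kk[x_2,\dots,x_d]\subset R^{\oplus\rho}.
\]
Let $J\subset R^{\oplus\rho}$ be generated by $\gr V$. We apply Lemma~\ref{lem:persist} to $R^{\oplus\rho}/J$, with $Q=\rho B_d-\rho p$, so that $z_k=\rho p(k)-\dim J_k$. Its hypotheses hold because $J_{n+1}\subset\gr W$, and hence
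\[
 \max(0,Kz_n)\leq\rho p(n+1)-\dim W\leq\min(z_{n+1},Cn^{d-1}).
\]
Thus $\dim J_k=\rho p(k)$ for all $k\geq n$, and $M$ has dimension vector $(\rho p(n),\rho p(n+1))$. By (H:3), the sheaf $G_0\subset\cO^{\oplus\rho}$ defined by $J$ is $n_1$-regular, if $n_1$ is large enough. Counting dimensions, $\gr M=\Phi(G_0)$, and so $\Phi^\vee(\gr M)=G_0$ by Lemma~\ref{lem:counit}.

The Rees construction gives a family of modules over $\mathbb A^1$ with fibre $\gr M$ at $0$. Its other fibres are isomorphic to $M$ after rescaling $x_2,\dots,x_d$. The functor $\Phi^\vee$ commutes with taking fibres, and Hilbert polynomials of fibres are upper semicontinuous. So the subsheaf $G'\subset G$ generated by $M$ satisfies
\[
 P(G')\leq P(\Phi^\vee(M))\leq P(G_0)=\rho p .
\]
On the other hand, $\gr(R_{k-n}V)\supset J_k$, so $P(G')\geq\rho p$. Hence $G'=\Phi^\vee(M)$, and the family of sheaves over $\mathbb A^1$ has constant Hilbert polynomial and is therefore flat. By semicontinuity, $G'$ is $n_1$-regular. Counting dimensions again, $M=\Phi(G')$.
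\end{proof}

\subsection{Pure sheaves}\label{sub:pure}

\begin{proposition}\label{prop:pure}
For each $\rho\geq0$ there is an $n(\rho)$ such that the following holds for $n\geq n(\rho)$. Let $F$ be a pure sheaf on $\PP^N$ with $r(F)=\rho$, generated by a $K$-bounded submodule $M=(V,W)\subset\Phi(F)$. If $\dim W\leq\rho p(n+1)$, then $F$ is $n(\rho)$-regular, $P(F)=\rho p$ and $M=\Phi(F)$.
\end{proposition}

\begin{proof}
Choose $\pi$ as in \S\ref{sub:sheaves}, so that $x_0$ is injective on $F$. If $d=0$, then $K=1$ and $W=x_0V$. So $V$ is stable under all $x_i/x_0$ and equals $H^0(F(n))$, which proves the result.

Let $d\geq1$. We use induction on $\rho$, the case $\rho=0$ being trivial. Note that the statement implies $\dim W\geq\rho p(n+1)$ whenever the other hypotheses hold.

Regard $M$ as a module on $\PP^d$, by forgetting $x_{d+1},\dots,x_N$. It need not remain $K$-bounded. Let $Z_i=(V_i,W_i)$ be its HN factors on $\PP^d$, with growths $\kappa_1<\kappa_2<\cdots$. Then $1\leq\kappa_1\leq K$. All covers below have $c=2d$.

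\emph{Step 1: $\kappa_1=1+d/n+O(n^{-2})$.}
Let $F'\subset F$ be the saturation of the subsheaf generated by $V_1$ on $\PP^N$, and let $\rho'=r(F')\geq1$. By induction, the image $W''$ of $W$ in $H^0((F/F')(n+1))$ has dimension at least $(\rho-\rho')p(n+1)$. The same then holds for $S_\rho W''$. By Lemma~\ref{lem:growth},
\[
 \dim S_\rho W_1\leq K^\rho\dim W-\dim S_\rho W''\leq\rho'n^d/d!+O(n^{d-1}).
\]
The module $(S_\rho V_1,S_\rho W_1)$ on $\PP^d$ is a quotient of $S_\rho\otimes Z_1$, so it is $\kappa_1$-bounded. It generates a subsheaf of $\pi_*F'$ of full rank $\rho'$, by the proof of Lemma~\ref{lem:growth}(b). Hence Proposition~\ref{prop:cover}(a) gives
\[
 \rho'\leq\gamma^d\Bigl(\frac{n\log\kappa_1}{d}\Bigr)^d\bigl(\rho'+O(1/n)\bigr).
\]
Thus $\log\kappa_1\geq d/n-O(n^{-2})$, as required.

\emph{Step 2: a large submodule.}
By Step 1,
\[
 \sum_i(\dim W_i-\kappa_1\dim V_i)\leq(K-\kappa_1)\dim V=O(n^{d-2}),
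\]
and all the terms are non-negative. For $0<b\leq n^2$, let $M^+=(V^+,W^+)$ be the step of the HN filtration made of the factors with $\kappa_i\leq\kappa_1(1+b/n^2)$. Each remaining factor contributes at least $b\dim W_i/(2n^2)$ to the sum. So we can fix a constant $b$ such that
\begin{equation}\label{eq:eps}
 \dim W/W^+<\varepsilon n^d,\qquad\text{where }\varepsilon=\exp(-2d)/d! .
\end{equation}
Let $G\subset\pi_*F$ be the subsheaf generated by $M^+$. We claim that, for $0\leq e\leq d$,
\begin{equation}\label{eq:claim}
 \dim W/W^+<\varepsilon n^e\quad\Longrightarrow\quad\dim(\pi_*F/G)<e,
\end{equation}
where the zero sheaf has negative dimension.

To prove this, let $\overline G/G$ be the largest subsheaf of $\pi_*F/G$ of dimension less than $e$, and put $G''=\pi_*F/\overline G$. Every non-zero subsheaf of $G''$ has dimension at least $e$. Each $y\in S_1$ gives a map $M^+\to\Phi_{n+1,n+2}(G'')$ of modules on $\PP^d$. Its image is $(1+2d/n)$-bounded, and the first component of the image is a subquotient of $W/W^+$. By Lemma~\ref{lem:growth}(a) with $j=n$, the image is zero.

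So $y\colon\overline G\to G''(1)$ factors through $\overline G/G$, and therefore vanishes. Hence $G''$ comes from a quotient sheaf of $F$. That sheaf is generated on $\PP^N$ by a $K$-bounded quotient of $M$, whose first component has dimension at most $\dim V/V^+\leq\dim W/W^+$. By Lemma~\ref{lem:growth}(a) again, $G''=0$, proving \eqref{eq:claim}.

In particular, \eqref{eq:eps} shows that $G$ has rank $\rho$.

\emph{Step 3: estimates to second order.}
Consider the linear function of dimension vectors
\[
 \theta(v,w)=\frac{(n+1)w-(n+d)v}{B_d(n)} .
\]
Its value at $(B_j(n),B_j(n+1))$ is $(j+1-d)B_j(n)/B_d(n)$. Hence
\begin{equation}\label{eq:theta}
 \theta(f(n),f(n+1))=1+O(n^{-2})
\end{equation}
for any real polynomial $f=t^d/d!+\cdots$ with bounded coefficients.

The factors $Z_i$ of $M^+$ give a cover of $G(n)$ with $\xi_i=1+O(1/n)$. The dimension vector of each is a multiple of $(\tau^d/d!,(\tau+1)^d/d!)$ for some real $\tau=n+O(1)$. On this vector $\theta$ is $1+O(n^{-2})$, by \eqref{eq:theta}, and so is
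\[
 \mu\xi^d=\Bigl(\sqrt{\tau(\tau+1)}\,\log(1+1/\tau)\Bigr)^d .
\]
Thus $\theta(M^+)=(1+O(n^{-2}))U$, which is at least $\rho-O(n^{-2})$ by Proposition~\ref{prop:cover}(a).

By Step 1, $n+1-(n+d)/\kappa_i\geq1/2$ for all $i$. Using also $\dim V\geq\dim W/K$ and \eqref{eq:theta} for $f=p$, we obtain
\begin{align*}
 \theta(M^+)+\frac{\dim W/W^+}{2B_d(n)}&\leq\theta(M)\\
 &\leq\bigl(1+O(n^{-2})\bigr)\frac{\dim W}{p(n+1)}\leq\rho+O(n^{-2}).
\end{align*}
Comparing with the lower bound for $\theta(M^+)$, we conclude that
\begin{equation}\label{eq:second}
\begin{gathered}
 U=\rho+O(n^{-2}),\qquad \dim W/W^+=O(n^{d-2}),\\
 \dim W=\rho p(n+1)-O(n^{d-2}).
\end{gathered}
\end{equation}

\emph{Step 4: conclusion.}
The cover of $G(n)$ has $\Delta=O(n^{-2})$, because $\xi_i=1+O(1/n)$ and $\sum\mu_i=O(1)$. By Proposition~\ref{prop:cover}(b), the restriction of $G$ to some line is a sum of $\rho$ line bundles of degrees at most a constant $a$. By semicontinuity, the same holds on a general line. By \eqref{eq:second} and \eqref{eq:claim} with $e=d-1$, the sheaves $G$ and $\pi_*F$ agree near a general line.

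So Proposition~\ref{prop:split} applies to $M\subset\Phi(\pi_*F)$. It gives $M=\Phi(G')$, where $G'\subset\pi_*F$ is $n_1$-regular with Hilbert polynomial $\rho p$. Now $V$ generates $G'$ and $S_1V\subset W=H^0(G'(n+1))$, so $G'$ comes from a subsheaf of $F$. As $V$ generates $F$, we have $G'=\pi_*F$.
\end{proof}

\begin{corollary}\label{cor:consec}
There is an $n_0$, depending only on $P$, such that the following holds for $n\geq n_0$. If a pure sheaf $F$ on $\PP^N$ is generated by a $K_n$-bounded submodule $M=(V,W)\subset\Phi(F)$, then
\[
 \dim W\geq\min(r(F),r)\,p(n+1).
\]
If equality holds, then $F$ is $n_0$-regular, $P(F)=r(F)p$ and $M=\Phi(F)$.
\end{corollary}

\begin{proof}
Suppose that $\dim W\leq\min(r(F),r)p(n+1)$. Then $\dim V\leq\dim W\leq P(n+1)$, and Lemma~\ref{lem:growth}(b) with $j=n$ gives $r(F)=O(1)$. So Proposition~\ref{prop:pure} is needed for only finitely many $\rho$.
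\end{proof}

We fix such an $n_0$, with $p(k)>0$ for all $k\geq n_0$, for the rest of the paper.

\section{Comparison of semistability}

In this section, $m>n\geq n_0$ are arbitrary and $\Phi=\Phi_{n,m}$. We first extend Corollary~\ref{cor:consec} to this range (\S\ref{sub:any}). Both directions of the comparison then follow quickly (\S\ref{sub:both}), and we assemble them in \S\ref{sub:main}.

\subsection{Any two degrees}\label{sub:any}

Let $F$ be a pure sheaf generated by a subspace $V\subset H^0(F(n))$. Call $V$ \emph{slow} if, for every pure quotient $F''$ of $F$, the image $V''\subset H^0(F''(n))$ of $V$ satisfies
\[
 \frac{\dim S_{m-n}V''}{p(m)}\leq\frac{\dim V''}{p(n)} .
\]
For example, suppose that $F$ is a pure sheaf on $X$, generated by a semistable module of growth at most $p(m)/p(n)$, for $H=H^0(\cO_X(m-n))$. Its image in each $\Phi(F'')$ is a quotient module, so the image of its first component in $H^0(F(n))$ is slow.

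\begin{proposition}\label{prop:slow}
Let $V$ be slow. Put $V_k=S_{k-n}V$ and $\varphi(k)=\dim V_k/p(k)$. Then $\varphi(k)\geq\min(r(F),r)$ for all $k\geq n$. If equality holds for some $k$, then $F$ is $n_0$-regular, $P(F)=r(F)p$ and $V=H^0(F(n))$.
\end{proposition}

\begin{proof}
We use induction on $\rho=r(F)$, the case $\rho=0$ being trivial. Suppose that $\varphi(k)\leq\min(\rho,r)$. It suffices to deduce the final assertions, since they make $\varphi$ identically $\rho$.

As $\varphi(m)\leq\varphi(n)$, the minimum of $\varphi$ on $[n,\max(k,m)]$ is attained at some $j>n$. The module $(V_{j-1},V_j)$ on $\PP^N$ then has growth at most $K_{j-1}$. So the first step $(V',W')$ of its HN filtration is $K_{j-1}$-bounded. Let $F_0\neq0$ be the subsheaf it generates, $F'$ the saturation of $F_0$ in $F$, and $F''=F/F'$. Put $V'_j=V_j\cap H^0(F'(j))$, and let $V_j''$ be the image of $V_j$ in $H^0(F''(j))$. By Corollary~\ref{cor:consec} for $F_0$ and the inductive hypothesis for $F''$,
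\begin{align*}
 \min(\rho,r)\,p(j)\geq\dim V_j&\geq\dim W'+\dim V_j''\\
 &\geq\bigl(\min(r(F'),r)+\min(r(F''),r)\bigr)p(j)\\
 &\geq\min(\rho,r)\,p(j).
\end{align*}
So equality holds throughout. Hence $V'_j=W'$, the sheaves $F_0$ and $F''$ are $n_0$-regular with Hilbert polynomials $r(F')p$ and $r(F'')p$, and $V$ maps onto $H^0(F''(n))$. In particular $\varphi(j)=\rho$.

By \cite[Lemma~3.3]{AK}, the kernel of the evaluation map in degree $n$ of an $n$-regular sheaf on $\PP^N$ is $(n+1)$-regular. The kernel of $V\otimes\cO(-n)\to F''$ differs from this by summands $\cO(-n)$, so it is generated by its sections in degree $j$. It maps onto $F'$, and those sections map into $V'_j=W'$. Thus $F'=F_0$, and $F$ is $n_0$-regular with Hilbert polynomial $\rho p$. Finally, $\varphi(n)\geq\varphi(j)=\rho$ gives $V=H^0(F(n))$.
\end{proof}

\subsection{Passing between modules and sheaves}\label{sub:both}

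From now on, sheaves are on $X$ and $H=H^0(\cO_X(m-n))$.

\begin{theorem}\label{thm:mult}
Let $m>n\geq n_0$. Let $M$ be a semistable module of dimension vector $(P(n),P(m))$, and let $E=\Phi^\vee(M)$. Then $r(E)\leq r$. If $r(E)=r$, then $E$ is semistable with Hilbert polynomial $P$, and the unit $M\to\Phi(E)$ is an isomorphism.
\end{theorem}

\begin{proof}
Suppose that $r(E)\geq r$. Then $E$ has a pure quotient $F$ with $r(F)\geq r$. Indeed, if $\dim E=d$, we divide by the largest subsheaf of lower dimension. If $\dim E>d$, we first restrict $E$ to a sufficiently thick infinitesimal neighbourhood of a $d$-dimensional subvariety of a top dimensional component of its support.

The image $V\subset H^0(F(n))$ of the first component of $M$ is slow, and $\dim V\leq rp(n)$. By Proposition~\ref{prop:slow} with $k=n$, the sheaf $F$ is $n$-regular, $P(F)=r(F)p$ and $V=H^0(F(n))$. So $M\to\Phi(F)$ is surjective. Counting dimensions, $r(F)=r$ and this map is an isomorphism. By Lemma~\ref{lem:counit}, $E=F$.

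If $F''$ is a pure quotient of $F$, then the image of $V$ in $H^0(F''(n))$ is slow. Proposition~\ref{prop:slow} for large $k$ gives $P(F'')\geq r(F'')p$. Hence $F$ is semistable.
\end{proof}

\begin{proposition}\label{prop:sub}
Let $F$ be a semistable sheaf of dimension $d$ with $r(F)\leq r$ and $P(F)\leq r(F)p$. Then every non-zero submodule of $\Phi(F)$ has growth at least $p(m)/p(n)$. Equality holds precisely for the submodules $\Phi(F')$, where $0\neq F'\subset F$ and $P(F')=r(F')p$. All such $F'$ are $n_0$-regular.
\end{proposition}

\begin{proof}
Let $M'\subset\Phi(F)$ be a semistable submodule of growth at most $p(m)/p(n)$, and let $F'$ be the subsheaf it generates. The first component of $M'$ is slow, and $P(F')\leq r(F')p$ because $F$ is semistable. So the case of equality in Proposition~\ref{prop:slow} occurs for large $k$. Hence $F'$ is $n_0$-regular, $P(F')=r(F')p$ and $M'=\Phi(F')$. In particular, $M'$ has growth exactly $p(m)/p(n)$.

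A submodule of least growth is semistable, so no submodule has growth less than $p(m)/p(n)$. Any submodule with this growth is therefore semistable, and so has the stated form.

Conversely, let $0\neq F'\subset F$ with $P(F')=r(F')p$. For large $k$, the module $\Phi_{k,k+1}(F')$ has growth $p(k+1)/p(k)$ and generates $F'$. By what we have just proved, in degrees $k,k+1$, the sheaf $F'$ is $n_0$-regular. So $\Phi(F')$ has growth $p(m)/p(n)$.
\end{proof}

\subsection{The main theorem}\label{sub:main}

\begin{theorem}\label{thm:main}
There is an integer $n_0$, depending only on $P$, with the following property. Let $X$ be a projective scheme over an algebraically closed field, with $\cO(1)$ very ample, and let $m>n\geq n_0$. For a sheaf $E$ on $X$ with Hilbert polynomial $P$, and $M=\Phi_{n,m}(E)$, the following are equivalent:
\begin{enumerate}
\item $E$ is semistable;
\item $E$ is $n$-regular and $M$ is semistable;
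\item $M$ is semistable of dimension vector $(P(n),P(m))$, and the cokernel of $\Phi^\vee(M)\to E$ has dimension less than $d$.
\end{enumerate}
When these hold, $\Phi$ and $\Phi^\vee$ are inverse bijections between the subsheaves of $E$ with reduced Hilbert polynomial $p$ and the submodules of $M$ with the same growth as $M$. They carry quotients of such subobjects to the corresponding quotients. In particular, $E$ is stable if and only if $M$ is stable, and $\Phi$ preserves S-filtrations and preserves and reflects S-equivalence.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:sub} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is a standard consequence of regularity.

Assume (3). Then $r(\Phi^\vee(M))\geq r$, so $\Phi^\vee(M)$ is semistable with Hilbert polynomial $P$, by Theorem~\ref{thm:mult}. The kernel and cokernel of $\Phi^\vee(M)\to E$ therefore have the same Hilbert polynomial, of degree less than $d$. The kernel vanishes by purity, and hence so does the cokernel. This proves (1).

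The bijection is given by Proposition~\ref{prop:sub} and Lemma~\ref{lem:counit}. If $E_1\subset E_2$ are two of the subsheaves concerned, then both are $n$-regular. So $\Phi(E_2/E_1)=\Phi(E_2)/\Phi(E_1)$, and $\Phi^\vee$ recovers the $n$-regular sheaf $E_2/E_1$ from this module. The last assertions follow.
\end{proof}

We can now delete the purity hypothesis from the Le Potier--Simpson criterion, in the form given in \cite[Theorem~5.1(a)]{AK}. No regularity assumption is needed in its place.

\begin{corollary}\label{cor:LS}
Let $n\geq n_0$. A sheaf $E$ with Hilbert polynomial $P$ is semistable if and only if $h^0(E(n))\geq P(n)$ and
\[
 h^0(E'(n))\,P\leq P(n)\,P(E')\qquad\text{for all }E'\subset E.
\]
\end{corollary}

\begin{proof}
If $E$ is semistable, then it is $n$-regular, and the inequality is Proposition~\ref{prop:sub} for $\Phi_{n,m}(E')$ with $m$ large.

Conversely, the coefficient of $t^d$ in the inequality gives $h^0(E'(n))\leq r(E')p(n)$. Hence $h^0(F(n))\geq r(F)p(n)$ for every quotient $F$ of $E$. If $E$ is not semistable, then the last HN factor $F$ of its largest pure quotient has $P(F)<r(F)p$. For large $m$, the module $\Phi_{n,m}(F)$ then has growth less than $p(m)/p(n)$, contrary to Proposition~\ref{prop:sub}.
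\end{proof}

\begin{remark}
The condition on the cokernel in Theorem~\ref{thm:main}(3) cannot be omitted. Let $Y\subset\PP^2$ be a curve of degree $k>m$. Then the impure sheaf $\cO_Y\oplus\cO(-k)$ has the same Hilbert polynomial and the same Kronecker module as $\cO$.
\end{remark}

\section{Consequences for moduli spaces}

In this section, we record the effect of these results on the construction in \cite{AK}. Let $\Rep$ be the affine space of modules of dimension vector $(P(n),P(m))$, and let $\Rep^{ss}$ be its semistable locus. The good quotient of $\Rep^{ss}$ is the projective moduli space $\cM^{ss}_A$ of semistable modules~\cite{Ki}. Applying $\Phi^\vee$ to the tautological family gives a sheaf on $X\times\Rep$. Let $\Rep_P\subset\Rep$ be its flattening stratum for the polynomial $P$. The moduli space $\cM^{ss}_X$ of semistable sheaves is obtained in \cite{AK} as a quotient of the open subscheme $Q^{[ss]}\subset\Rep_P$ whose points are the modules $\Phi(E)$ with $E$ semistable.

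\begin{corollary}\label{cor:moduli}
Let $m>n\geq n_0$. Then $Q^{[ss]}=\Rep_P\cap\Rep^{ss}$. This is a closed subscheme of $\Rep^{ss}$, whose points are the semistable modules $M$ with $r(\Phi^\vee(M))\geq r$. The functor $\Phi_{n,m}$ induces a closed set-theoretic embedding $\cM^{ss}_X\to\cM^{ss}_A$. It is scheme-theoretic on the stable locus, and everywhere in characteristic zero.
\end{corollary}

\begin{proof}
In \cite[\S4]{AK}, the regularity of $\cO(m-n)$ is used only through \cite[Theorem~3.4]{AK}, which Lemma~\ref{lem:counit} replaces. So $Q^{[ss]}$ is defined for all $m>n\geq n_0$. By Theorems~\ref{thm:mult} and~\ref{thm:main}, the open subschemes $Q^{[ss]}$ and $\Rep_P\cap\Rep^{ss}$ of $\Rep_P$ have the same closed points, namely those described in the statement. They form a closed subset of $\Rep^{ss}$, by upper semicontinuity of the Hilbert polynomial.

The remaining assertions are \cite[Proposition~6.7]{AK}. The arguments of \cite[\S\S6.1--6.3]{AK} which prove it use the conditions on $n,m$ only through the results of \cite[\S4]{AK}, and through \cite[Theorem~5.10]{AK} and its corollary on S-equivalence. Theorem~\ref{thm:main} supplies the latter.
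\end{proof}

\begin{remark}
Suppose that $X$ is integral of dimension $d$, and that $P$ is the Hilbert polynomial of a sheaf of rank $\rho$. Let $H_x\subset H$ consist of the sections vanishing at $x\in X$. The fibre of $\Phi^\vee(M)$ at $x$ is $W/H_xV$. So a semistable module of dimension vector $(P(n),P(m))$ comes from a semistable sheaf with Hilbert polynomial $P$ exactly when it satisfies the determinantal conditions
\[
 \dim W/H_xV\geq\rho\qquad\text{for all }x\in X.
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} L.~\'Alvarez-C\'onsul and A.~King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. \textbf{168} (2007), 613--666; arXiv:math/0602032.

\bibitem{BCHR} K.~Behrend, I.~Ciocan-Fontanine, J.~Hwang and M.~Rose, \emph{The derived moduli space of stable sheaves}, Algebra Number Theory \textbf{8} (2014), 781--812.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

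\bibitem{Ga} V.~Gasharov, \emph{Extremal properties of Hilbert functions}, Illinois J. Math. \textbf{41} (1997), 612--629.

\bibitem{Go} G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. \textbf{158} (1978), 61--70.

\bibitem{GRT} D.~Greb, J.~Ross and M.~Toma, \emph{Variation of Gieseker moduli spaces via quiver GIT}, Geom. Topol. \textbf{20} (2016), 1539--1610.

\bibitem{Ho} V.~Hoskins, \emph{Stratifications for moduli of sheaves and moduli of quiver representations}, arXiv:1407.4057.

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{Ki} A.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{La1} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.

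\bibitem{La2} A.~Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. \textbf{124} (2004), 571--586.

\bibitem{Le} C.~Lecouvey, \emph{Pl\"unnecke and Kneser type theorems for dimension estimates}, arXiv:1109.0134.

\bibitem{Liu} Y.~Liu, \emph{Stability conditions on product varieties}, J. Reine Angew. Math. \textbf{770} (2021), 135--157.

\bibitem{Ma} A.~Maiorana, \emph{Moduli of semistable sheaves as quiver moduli}, arXiv:1709.05555.

\bibitem{Ni} N.~Nitsure, \emph{Construction of Hilbert and Quot schemes}, Chapter~5 of Fundamental algebraic geometry, Math. Surveys Monogr. \textbf{123}, Amer. Math. Soc., 2005.

\bibitem{Pe} G.~Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica \textbf{32} (2012), 721--733.

\bibitem{Si} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994), 47--129.

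\bibitem{Xu} C.~Xu, \emph{Bridgeland stability and Gieseker stability I: Limit stability}, arXiv:2610.37032.

\end{thebibliography}

\end{document}
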